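# Do sparse graphs have cospectral mates nearby?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Berg and Van Werde conjectured that the 2-core of the giant component of an Erdős–Rényi graph is typically determined by its adjacency spectrum. They excluded switchings of bounded size and asked whether a bounded number of arbitrary edge changes can be excluded as well. For every fixed average degree $\lambda>1$, we exclude polynomially many: with high probability, no graph within $n^{c}$ edge changes of the 2-core is a cospectral mate of it. We also exclude mates arising from rational orthogonal matrices of stretched exponential index. The proof uses the eigenvalues of high-degree vertices as nearly independent random tests of a proposed modification. The full conjecture remains open.

## 1. Introduction

Two non-isomorphic graphs are *cospectral mates* if their adjacency matrices have the same eigenvalues. Schwenk [13] showed that almost every tree has a mate, whereas Haemers' conjecture predicts that almost every graph has none [4]. That conjecture is open. Koval and Kwan [11] constructed exponentially many graphs without a mate, and Xiang [16] recently proved the variant in which the spectrum of the complement is also given.

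Van de Berg and Van Werde [14] took up the question for $G(n,\lambda/n)$. For fixed $\lambda>1$, they showed that the giant component $C_{\rm giant}$ has exponentially many mates, made by exchanging small pendant trees. They conjectured that removing the pendant trees leaves a graph, $\operatorname{Core}_2(C_{\rm giant})$, with no mate at all. Their main theorem rules out mates obtained by a *switching of size $m$* for fixed $m$. This means conjugation by a matrix $Q\oplus I$ with $Q$ orthogonal of order $m$, as in the construction of Godsil and McKay [9].

A switching preserves the spectrum for a reason that is visible near the modified vertices. An arbitrary modification might instead preserve it through a coincidence involving the whole graph. It is asked in [14, Section 1.3] whether this can be ruled out for a bounded number of edge changes.

### 1.1. Polynomially many changes do not suffice

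An *edge change* adds or deletes one edge. We write "whp" for "with probability tending to one as $n\to\infty$".

**Theorem 1.1.** *For every fixed $\lambda>1$ there exists $c>0$ such that the following holds whp in $G(n,\lambda/n)$. Every graph that is cospectral with $\operatorname{Core}_2(C_{\rm giant})$ and can be obtained from it by at most $n^c$ edge changes is isomorphic to it.*

For the giant itself the statement is false, already for a bounded number of changes [14].

Theorem 1.1 also restricts the orthogonal matrices that can produce a mate. The *index* of a rational orthogonal $N\times N$ matrix $Q$ is the index of the lattice $\{z\in\mathbb Z^N:Qz\in\mathbb Z^N\}$ in $\mathbb Z^N$.

**Corollary 1.2.** *With $\lambda$ and $c$ as above, whp $\operatorname{Core}_2(C_{\rm giant})$ has no cospectral mate*

1. *that shares with it an induced subgraph on all but $n^{c/2}$ vertices, and in particular none obtained by a switching of size at most $n^{c/2}$;*
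2. *that is conjugate to it by a rational orthogonal matrix of index at most $\exp(n^{c/5})$.*

### 1.2. Testing a modification at vertices of high degree

Write $A_F$ for the adjacency matrix of a graph $F$, and $R_F(t)=(t-A_F)^{-1}$. From now on $G$ is the 2-core of the whole graph $G(n,\lambda/n)$. Whp it is the disjoint union of $\operatorname{Core}_2(C_{\rm giant})$ and some cycles.

The theorem follows from two propositions. The first says that a nearby mate must come from a switching. The second says that such switchings give nothing new.

**Proposition 1.3.** *There exists $c>0$ such that whp the following holds. If $H$ is cospectral with $G$ and differs from it by at most $n^c$ edge changes, then $R_G$ and $R_H$ agree on $U\times U$ for some set $U$ containing all but $n^{1/2}$ vertices.*

**Proposition 1.4.** *Whp, every graph $H$ on $V(G)$ that is cospectral with $G$ and admits such a set $U$ is isomorphic to $G$.*

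Most of the work lies in Proposition 1.3. There are $\exp(O(n^c\ln n))$ candidates for $H$, so each must be excluded with extremely high probability. Moreover, a candidate may move the eigenvalues by a tiny amount.

The largest eigenvalues of $G$ are localized at vertices of degree close to $\ln n/\ln\ln n$. If $H$ retains such an eigenvalue, then a difference $K$ of two resolvents nearly satisfies a quadratic equation. That equation involves only the places where the high-degree vertex is attached to the rest of the graph. These places are random, so each such vertex tests $K$. We show that a nontrivial $K$ fails each test with probability at least $n^{-O(c)}$, and there are far more than $n^{O(c)}$ tests. All errors are measured relative to the size of $K$ itself.

### 1.3. Related work and open questions

For dense random graphs, rational conjugations of fixed level were excluded by Wang and Zhao [15], and those of slowly growing height by Zhao [17]. Corollary 1.2 concerns a different family of matrices and neither contains nor follows from these results.

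Localization at high-degree vertices was studied by Alt, Ducatez and Knowles [1] and, at constant average degree, by Hiesmayr and McKenzie [10]. We prove the versions we need. The norm estimate in Lemma 2.3 follows Krivelevich and Sudakov [12], and the expansion of connected sets goes back to [2, 7]. We also use Erdős's antichain argument [6] and a decoupling in the spirit of [3]. Proposition 1.4 ends with a reduction to unions of cycles, as in [14], and Lemma 5.1 is related to the special cycles of [8].

We do not prove the conjecture of [14], which requires excluding a linear number of changes. Our exponent $c$ is small, and we treat only fixed $\lambda$. Reaching $n^{1-o(1)}$ changes would be a natural next step.

### 1.4. Outline

Section 2 studies the high-degree vertices, and Section 3 contains three deterministic estimates. Proposition 1.3 is proved in Section 4. Proposition 1.4, Theorem 1.1 and Corollary 1.2 are proved in Section 5.

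## 2. Hubs and their eigenvalues

Put $L=\ln n$ and $\Delta=L/\ln L$, and let $\mu<1$ solve $\mu e^{-\mu}=\lambda e^{-\lambda}$. We use constants
$$\beta\gg\nu\gg\sigma\gg c>0,$$
each sufficiently small in terms of $\lambda$ and its predecessors. The letter $C$ denotes constants depending only on $\lambda$, and $C_\beta$ may also depend on $\beta$. We write $O^*(z)$ for a quantity of modulus at most $n^{O(1)}z$. Note that $L^{-\eta L}=n^{-\omega(1)}$ for each fixed $\eta>0$.

We use two descriptions of the core.

**(M1)** Given its vertex set and number of edges, $G$ is uniform among graphs of minimum degree at least two. This holds because the number of ways to add the remaining forest does not depend on the core.

**(M2)** Ding, Lubetzky and Peres [5, Theorem 1] showed that a property holds whp for $\operatorname{Core}_2(C_{\rm giant})$ if it holds whp in the following model. Sample $\lambda_0\sim\mathcal N(\lambda-\mu,1/n)$ and $n$ independent Poisson$(\lambda_0)$ degrees. Keep those that are at least three, conditioned on an even sum. Pair half-edges at random to form the *kernel*. Replace its edges by paths of independent lengths, where length $k\ge1$ has probability $(1-\mu)\mu^{k-1}$.

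### 2.1. Typical structure

**Definition 2.1.** A *hub* is a vertex of $G$ of degree at least $(1-2\beta)\Delta$. A *leg* is a path starting at a hub whose interior vertices have degree two and whose last vertex, the *foot*, has degree at least three. The *spider* of a hub consists of the hub and the interiors of its legs. Let $G_0$ be $G$ with all spiders deleted.

Put $\ell=\lceil\nu L\rceil$. A *probe* is a hub of degree at least $(1-\beta)\Delta$ having a leg of length $2\ell$ and a leg of length $\ell$. We fix two such legs and call them *sensing*. Its other legs are *ordinary*.

**Lemma 2.2.** *There are $\varepsilon_0,\kappa\in(0,1)$, depending only on $\lambda$, such that the following hold whp with $\rho=\lfloor\kappa L\rfloor$.*

**(a)** *$G$ has at least $\varepsilon_0n$ vertices and maximum degree at most $2\Delta$. At most $n^{5\beta/2}$ vertices have degree at least $(1-2\beta)\Delta-1$.*

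**(b)** *On a path with $j$ edges, the degrees sum to at most $C(j+L)$. Those that are at least $L^{1/4}$ sum to at most $C(j+L)/\ln L$.*

**(c)** *Each ball of radius $4$ contains at most $L^{1/3}$ vertices of degree at least $L^{3/4}$.*

**(d)** *Each ball of radius $\rho$ has at most $n^{1/3}$ vertices and at most one cycle. At most $LC^j$ paths with $j$ edges start at any vertex.*

**(e)** *Each vertex set $S$ spans at most $C|S|$ edges, and at most $(1+\varepsilon_0/100)|S|$ edges if $|S|\le n/L$.*

**(f)** *At least $2\varepsilon_0|S|$ edges leave each connected set $S$ with $CL\le|S|\le n/L^4$.*

**(g)** *The balls of radius $\rho$ around the hubs induce disjoint trees. Every leg has length at most $\rho/4$, and at least half of the legs of each hub have length at most $L^{1/3}$.*

**(h)** *There are at least $n^{\beta/2}$ probes.*

*Proof.* For fixed $b\in(0,1)$, model (M2) has $n^{1-b+o(1)}$ vertices of degree at least $b\Delta$. Poisson and geometric tail bounds give (a) and the claims about legs in (g). A given hub has legs of lengths $\ell$ and $2\ell$ with probability $\Omega(\mu^{3\ell})$, which gives (h).

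Consider a subtree $S$ of $G(n,\lambda/n)$ and a nonempty $T\subseteq V(S)$. Let $k$ count the edges outside $S$ that meet $T$. The expected number of pairs $(S,T)$ with $|S|=s$ is at most $n(2e\lambda)^s$. Given $S$, the probability of at least $k$ such edges is at most $(e\lambda|T|/k)^k$. Hence whp
$$k\ln(k/|T|)\le C(|S|+L)$$
for all pairs. For (b), take $S$ to be the path and $T$ the vertices in question. For (c), take $T$ to be $\lceil L^{1/3}\rceil$ offending vertices and $S$ a union of shortest paths to the centre.

Chernoff's inequality bounds all spheres of radius $j$ by $LC^j$. A ball of radius $\rho$ with two cycles contains a bicyclic subgraph on $O(\rho)$ vertices, and the expected number of these is $o(1)$ for small $\kappa$. This proves (d) for $j\le\rho$. For $j>\rho$, Markov's inequality bounds the total number of paths by $n^2(2\lambda)^j\le C^j$.

The expected number of short paths or cycles violating the first claim of (g) is at most $\lambda^{4\rho}n^{-1+4\beta+o(1)}=o(1)$. Part (e) is the standard first moment bound for small sets.

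For (f), count spanning trees. For $s\le n/L$, the expected number of connected $s$-sets in $G(n,\lambda/n)$ with at most $2\varepsilon_0s$ outgoing edges is at most $n(\lambda e^{1-\lambda+\eta})^s$, where $\eta\to0$ as $\varepsilon_0\to0$. Since $\lambda e^{1-\lambda}<1$, whp there are none with $CL\le s\le n/L$. In particular, pendant trees have fewer than $CL$ vertices. Apply the bound to $S$ together with its pendant trees. ∎

By (g), the feet are distinct non-hubs at mutual distance at least $\rho$ in $G_0$. A connected set $S$ in $G_0$ thus contains at most $1+2|S|/\rho$ feet. So $G_0$ has minimum degree at least two and satisfies (f) with $\varepsilon_0$ in place of $2\varepsilon_0$.

### 2.2. Decay of the resolvent

Put $\theta_*=\sqrt{(1-1.5\beta)\Delta}$.

**Lemma 2.3.** *Assume the conclusions of Lemma 2.2, and let $F$ be an induced subgraph of $G$ without hubs.*

1. *We have $\|A_F\|^2\le(1-2\beta+o(1))\Delta$. For real $t\ge\theta_*$, we have $1\le tR_F(t)_{uu}\le\exp(C_\beta\deg(u)/\Delta)$.*
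2. *For $|t|\ge\theta_*$, all $u$ and all $j\ge0$,*
$$\sum_{w:\ \operatorname{dist}_F(u,w)\ge j}|R_F(t)_{uw}|\le L^{2-j/3}.$$

*Proof.* Call a vertex heavy if its degree is at least $L^{3/4}$. The edges between heavy vertices have norm at most $L^{1/3}$ by (c). By (e), the edges between light vertices can be oriented with bounded outdegree, so they have norm $O(L^{3/8})$. Let $B$ be the heavy–light block. By (c) and (d), the row sums of $BB^{\mathsf T}$ are at most $(1-2\beta)\Delta+2L^{1/3}$. This proves the norm bound.

It follows that $\|R_{F'}(t)\|\le C_\beta/|t|$ for every induced subgraph $F'$ of $F$. If $b$ is the indicator of the neighbours of $u$, then
$$R_F(t)_{uu}=(t-b^{\mathsf T}R_{F-u}(t)b)^{-1}.$$
This gives the diagonal bound when $C_\beta\deg(u)\le t^2/2$. Otherwise that bound follows from $tR_F(t)_{uu}\le C_\beta$.

For part 2 we may take $t=\theta_*$, by the expansion in walks. Splitting a walk at successive last visits gives
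$$R_F(t)_{uw}\le\sum_{u=u_0,\dots,u_j=w}\ \prod_{i=0}^jR_F(t)_{u_iu_i},$$
where the sum is over paths. By part 1 and the second claim of (b), each product is at most $C_\beta2^jt^{-j-1}$. Sum using (d). ∎

### 2.3. The eigenvalue of a hub

For a hub $v$, form a graph $G_v$ by attaching each leg to the corresponding foot in its own private copy of $G_0$. Let $\vartheta_v$ be the largest eigenvalue of $G_v$. The other eigenvalues are below $\theta_*$ by interlacing.

The balls of radius $\rho$ around $v$ in $G$ and in $G_v$ coincide. Put $\varepsilon=L^{-\rho/7}$. Solving the eigenvalue equation away from the hubs and applying Lemma 2.3 gives:

> **(2.1)** A unit eigenvector of $G$ or $G_v$ with eigenvalue at least $\theta_*$ has norm $O^*(\varepsilon)$ on the vertices at distance at least $\rho/2-1$ from the hubs.

For a leg $e$ of length $k$ with foot $u$, define
$$\gamma_{e,k}(t)=R_{G_0}(t)_{uu},\qquad \gamma_{e,i}(t)=\frac1{t-\gamma_{e,i+1}(t)}\quad(1\le i<k),\qquad s_e(t)=\prod_{i=1}^{k-1}\gamma_{e,i}(t).$$
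If $v$ is a probe, then $\vartheta_v$ lies in $[\sqrt{(1-\beta)\Delta},3\sqrt\Delta]$ and is the unique solution $t\ge\theta_*$ of
$$t=\sum_e\gamma_{e,1}(t).\tag{2.2}$$
The difference of the two sides has derivative between $1$ and $C_\beta$. The eigenvector with value $1$ at $v$ has value $s_e(\vartheta_v)$ at the vertex preceding the foot of $e$. These formulas make sense for any choice of feet in $G_0$.

**Lemma 2.4.** *There is $a\in(0,1)$, depending only on $\lambda$ and $\beta$, such that whp:*

1. *$|\vartheta_v-\vartheta_w|\ge n^{-1/a}$ for every probe $v$ and every hub $w\ne v$;*
2. *each interval of length $10n^{-\sigma}$ contains $\vartheta_v$ for at most a fraction $n^{-a\sigma/5}$ of the probes.*

*Proof.* Work in (M2), and condition on the kernel and on the lengths of all legs. By a first moment bound, we may assume that the kernel balls of radius $L/\sqrt{\ln L}$ around the hubs are disjoint trees. Let $\mathcal E$ be the event that the conclusions of Lemma 2.2 hold. We show, for each fixed $b>0$, that
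$$\mathbb P(\mathcal E,\ |\vartheta_v-\vartheta_w|\le n^{-b})\le n^{-ab}.\tag{2.3}$$
Part 1 follows by taking $b=1/a$. Part 2 follows by taking $b=0.9\sigma$ and applying Markov's inequality to the number of close pairs of probes.

*Choosing edges.* Below each leg of $v$ of length at most $L^{1/3}$, take a binary subtree of the kernel of depth $\lceil4\log_2L\rceil$. Inspect these trees until one is found whose edges all have length at most $L^{1/3}$. The search fails with probability $n^{-\omega(1)}$. It provides $L^4$ disjoint rays in the kernel, each starting within distance $L^{1/2}$ of $v$.

Let $g$ be a large constant depending on $\lambda$ and $\beta$. Put
$$j_i=\lceil L^{1/2}\rceil+gi,\qquad 1\le i\le J=\lfloor bL/(3g\ln L)\rfloor,$$
and allocate $\lceil L^2\rceil$ rays to each $i$. With probability $(1-\mu)(1-\mu^2)$, such a ray has a kernel vertex at distance exactly $j_i$ from $v$, followed by a kernel edge of length one or two. Call that edge a *pivot of level $i$*.

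With probability $1-n^{-\omega(1)}$ we can retain $\lceil L\rceil$ pivots of each level. Reveal all other lengths. The vector $\omega$ of pivot lengths still has independent, identically distributed entries in $\{1,2\}$.

*Reduction to a tree.* We may assume that the event in (2.3) occurs for some $\omega$. Let $t$ be the largest eigenvalue of the ball of radius $\rho$ around $w$ for that $\omega$. This ball contains no pivot.

Take the ball of radius $\lfloor\rho/2\rfloor$ around $v$ when all pivots have length one. Subdivide its pivots according to $\omega$, and call the resulting tree $T_\omega$. The proof of Lemma 2.3(1) applies to every $T_\omega-v$, because (c) was stated for radius four.

For $z\ne v$, let $\gamma_z$ be the diagonal resolvent entry at $z$, evaluated at $t$, of the subtree below $z$. Let $f(\omega)$ be the sum of $\gamma_z$ over the children of $v$. By (2.1), (2.2) and Lemma 2.3(2), the event in (2.3) implies
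$$|f(\omega)-t|\le C_\beta n^{-b}.$$

*Effect of one pivot.* Let $z$ be the lower end of a pivot. Then $\gamma_z=1/(t-m)$, where $m\ge2/t$ because $z$ has at least two children. Shortening the pivot replaces $1/(t-\gamma_z)$ by $\gamma_z$. This is an increase of between $1/(2t^3)$ and $C_\beta/t$.

At each ancestor other than $v$, the increase is multiplied by the product of the old and new values of $\gamma$. By Lemma 2.3(1) and the first claim of (b), shortening a pivot of level $i$ therefore increases $f$ by an amount in
$$\bigl[\tfrac12t^{-2j_i-3},\ L^{C_\beta}t^{-2j_i}\bigr],$$
whatever the other pivot lengths are.

For large $g$, all levels beyond $i$ together change $f$ by at most $t^{-2j_i-3}/8$. The target interval for $f$ is also shorter than this. Hence, once the earlier levels are fixed, the level-$i$ vectors that can lead to the target interval form an antichain. By the LYM inequality, an antichain has probability at most $C/\sqrt L$. Multiplying over the levels gives
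$$(C/\sqrt L)^J\le n^{-b/(7g)}.$$
This proves (2.3) with $a=1/(8g)$. ∎

We call $G$ *typical* if it satisfies the conclusions of Lemmas 2.2 and 2.4. For a probe $v$, let $y_v$ be the top eigenvector of $G_v$, normalized by $y_v(v)=1$ and cut off outside the ball of radius $\rho-1$.

**Lemma 2.5.** *Let $G$ be typical and $v$ a probe. Suppose that $H$ is cospectral with $G$ and differs from it only on pairs of vertices outside the ball of radius $\rho$ around $v$. Then $G$ and $H$ have a common eigenvalue $\theta=\vartheta_v+O^*(\varepsilon)$, with eigenvectors that both equal $y_v+O^*(\varepsilon)$.*

*Proof.* By (2.1), both $(A_G-\vartheta_v)y_v$ and $(A_H-\vartheta_v)y_v$ are $O^*(\varepsilon)$. It suffices to show that their common spectrum has at most one eigenvalue, counting multiplicity, within $n^{-1/a}/2$ of $\vartheta_v$.

Let $y$ be a unit eigenvector of $G$ for such an eigenvalue $\theta$. By (2.1), its restriction $y^w$ to the ball of radius $\rho-1$ around any hub $w$ satisfies $(A_{G_w}-\theta)y^w=O^*(\varepsilon)$. For $w\ne v$, Lemma 2.4 gives $y^w=O^*(\varepsilon)$. For $w=v$, the restriction is within $O^*(\varepsilon)$ of a multiple of $y_v$. Two such vectors $y$ cannot be orthogonal. ∎

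## 3. Three deterministic estimates

In this section $G_0$ comes from a typical graph. The first estimate says that a solution of the eigenvalue equation cannot be much larger on a moderately large set than it is on most vertices.

**Lemma 3.1.** *Let $X^*\subseteq V(G_0)$. Let $(y_i)$ be a finite or compact continuous family of vectors such that $(t_i-A_{G_0})y_i=0$ outside $X^*$, where $\theta_*\le|t_i|\le L$. Write $\|y(u)\|=\max_i|y_i(u)|$. Suppose that*
$$\max(1,|X^*|)L^3\le m\le m'\le n/L^6.$$
*If at most $m'$ vertices have $\|y(u)\|>\tau$, then at most $m$ vertices have $\|y(u)\|>L^{C(1+\ln(m'/m))}\tau$.*

*Proof.* We may assume $\tau>0$. The vector $\psi=\theta_*R_{G_0}(\theta_*)\mathbf 1$ satisfies $1\le\psi\le L^3$ and $A_{G_0}\psi<\theta_*\psi$. Thus every $u\notin X^*$ with $\|y(u)\|>0$ has a neighbour where $\|y\|/\psi$ is strictly larger. Consequently, every component of
$$Z_\tau=X^*\cup\{u:\|y(u)\|>\tau\psi(u)\}$$
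meets $X^*$.

Put $Z=Z_\tau$ and $Z'=Z_{\tau/L^5}$. We claim that, for any $\tau>0$,
$$m\le|Z|\le n/L^4\quad\Longrightarrow\quad|Z'|\ge(1+\varepsilon_0/10)|Z|.\tag{3.1}$$
Apply (f) to the components of $Z$ of size at least $CL$. This shows that at least $\varepsilon_0|Z|/2$ edges $zw$ have $z\in Z\setminus X^*$ and $w\notin Z$. For each such edge, the equation at $w$ shows that $w$, or a neighbour of $w$ other than $z$, lies in $Z'$.

Let $P$ consist of those endpoints $w$ that are not in $Z'$. Each has at least two neighbours in $Z'$. Let $b_1$ and $b_2$ count the above edges ending in $Z'$ and in $P$, respectively. The number of edges spanned by $Z'\cup P$ is at least
$$|Z|-|X^*|+b_1+\max(2|P|,b_2)\ \ge\ |Z|-|X^*|+\tfrac32|P|+\tfrac{\varepsilon_0}8|Z|.$$
If $|Z'|\le2|Z|$, then (e) bounds this number by $(1+\varepsilon_0/100)(|Z'|+|P|)$. This proves (3.1).

Now suppose that more than $m$ vertices have $\|y\|>L^{3+5k}\tau$. Applying (3.1) $k$ times gives $|Z_\tau|>m'+|X^*|$ for $k=\lceil C(1+\ln(m'/m))\rceil$. This contradicts the hypothesis. ∎

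The next lemma uses the classical device of a basis of maximal volume.

**Lemma 3.2.** *Let $K$ be a complex $N\times N$ matrix of rank at most $x$. Suppose that an entry of modulus at least $\tau$ remains whenever at most $m$ indices are deleted from both the rows and the columns, where $1\le m\le N$. Then at least a fraction $(m/(15xN))^2$ of the entries have modulus at least $\tau/x^2$.*

*Proof.* Say that a row is *covered* by a sample of rows if it is a combination of at most $x$ of them with coefficients of modulus at most one. By Cramer's rule, a basis of maximal volume covers any finite family from which it is chosen. By exchangeability, a uniform row therefore fails to be covered by $k$ independent uniform rows with probability at most $x/(k+1)$.

Take $k=\lceil6xN/m\rceil$, and sample $k$ rows and $k$ columns independently. With probability at least $1/3$, at most $m/2$ rows and at most $m/2$ columns are uncovered. In that case one of the $k^2$ sampled entries has modulus at least $\tau/x^2$. The required fraction is thus at least $1/(3k^2)$. ∎

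Put $\delta=n^{-\sigma}$. A *window* is a closed complex disc of radius $2\delta$ centred at a multiple of $\delta$ in $[\sqrt{(1-1.2\beta)\Delta},4\sqrt\Delta]$. There are $n^{\sigma+o(1)}$ windows.

**Lemma 3.3.** *Let $f$ be analytic on $\{|t|\ge\theta_*\}\cup\{\infty\}$, and let $1\le\Lambda\le n^{\sigma/2}$. Suppose that $|f|\le e^\Lambda$, and that $|f|\ge e^{-\Lambda}$ at infinity or at a point of some window. Then:*

1. *$\max_I|f|\ge\exp(-C_\beta\Lambda L)$ on every window $I$;*
2. *$\max_I|f|\le2\min_I|f|$ on all but $C_\beta\Lambda^2$ windows.*

*Proof.* Use the variable $w=\theta_*/t$. The windows and infinity lie in a disc $|w|\le\varrho$, where $\varrho<1$ depends only on $\beta$. By Jensen's formula, $f$ has at most $C_\beta\Lambda$ zeros $w_j$ in $|w|\le(1+\varrho)/2$. Write $f=f_1\prod_j(w-w_j)$. The maximum principle and the Borel–Carathéodory inequality bound $|\ln|f_1||$ and $|f_1'/f_1|$ by $C_\beta\Lambda$ on $|w|\le\varrho$.

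Every window contains a point whose image is at distance at least $n^{-3}$ from all the $w_j$. This gives part 1. For part 2, discard the windows lying within $C_\beta\Lambda$ window widths of a zero, and integrate $f'/f$ on each remaining window. ∎

## 4. A nearby mate is a switching — Proof of Proposition 1.3

### 4.1. Resampling the feet

Condition on $G_0$ and on the labelled spiders, including their leg lengths. Assume that these data occur in some typical graph. Let $\mathbb P'$ be the law under which all feet are independent uniform vertices of $G_0$.

Suppose that the chosen feet are distinct and have $G_0$-degree less than $(1-2\beta)\Delta-1$. Then the resulting graph has minimum degree at least two and has the same data. By (a), this happens with $\mathbb P'$-probability $1-o(1)$. By (M1), all graphs with these data are equally likely. Hence every set of typical graphs with these data has conditional probability at most twice its $\mathbb P'$-probability. We may therefore work under $\mathbb P'$.

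Put $r=n^c$. Fix a set $E$ of at most $r$ pairs of vertices, and let $H$ result from changing these pairs in $G$. Fix also a set $\mathcal Y$ of at most $C_\beta r$ spiders, containing all spiders that meet $E$. Fix their feet in a way that can be completed to a typical graph.

Let $G'$ consist of $G_0$ and the spiders in $\mathcal Y$. Let $H'$ be $G'$ with the changes $E$. Let $X$ consist of the vertices in $E$ and in $\mathcal Y$, and put $W=V(G_0)\setminus X$. Let $X^*$ be the set of vertices of $G_0$ that lie in $X$ or are adjacent to it in $G'$. We use the parameters
$$x=rL^3,\qquad m_0=\lceil xL^4\rceil,\qquad\Lambda=n^{2c}.$$
Then $|X|\le x$ and $|X^*|\le xL$.

### 4.2. The difference of the resolvents

Write $R=R_{G_0[W]}$. Let $B$ be the $W\times X$ block of $A_{G'}$, which is also the corresponding block of $A_{H'}$. Put
$$D_G=t-A_{G'[X]}-B^{\mathsf T}RB,\qquad D_H=t-A_{H'[X]}-B^{\mathsf T}RB,\qquad h=\det(D_G/t)\det(D_H/t).$$
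The Schur complement formula gives
$$K(t):=h(t)\bigl(R_{H'}(t)-R_{G'}(t)\bigr)_{W\times W}=h\,RB(D_H^{-1}-D_G^{-1})B^{\mathsf T}R.$$

The matrix $K$ is symmetric and has rank at most $x$. Its entries and $h$ are analytic and bounded by $n^{3x}$ on $\{|t|\ge\theta_*\}\cup\{\infty\}$, and $h(\infty)=1$. Each column of $K$, extended by zero, satisfies $(t-A_{G_0})y=0$ outside $X^*$.

Let $T$ be a window or a point of a window. Define
$$N_T(m)=\min_{|Z|\le m}\ \max_{u,u'\in W\setminus Z}\ \max_{t\in T}|K_{uu'}(t)|.$$
Apply Lemma 3.1 first to the family of retained columns and then to the family of retained rows. This gives
$$N_T(2m)\le L^{C(1+\ln(m'/m))}N_T(m')\qquad(m_0\le m\le m'\le n/L^6).\tag{4.1}$$
For a window $I$, abbreviate $N_I=N_I(n/L^6)$.

Call $K$ *degenerate* if it vanishes identically on $(W\setminus Z)^2$ for some $Z$ with $|Z|\le4m_0$. Call a window $I$ *good* if $h$ has no zero in $I$ and
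$$N_t(2n/\Lambda^7)\ge N_I/n>0\qquad\text{for every }t\in I.$$

**Lemma 4.1.** *If $K$ is not degenerate, then all but $\Lambda^9$ windows are good.*

*Proof. A lower bound for $N_I$.* Let $|Z|\le4m_0$ and $U=W\setminus Z$. The Schur complements of $t-A_{G'}$ and $t-A_{H'}$ onto $U$ differ. Their difference has a denominator of degree at most $2|X\cup Z|$, so it vanishes at infinity to at most that order. Hence some entry of $K$ on $U\times U$ has order at most $11m_0$ at infinity. Its leading coefficient is a difference of walk counts, so it is a nonzero integer.

Choosing greedily, we obtain $2m_0+1$ such entries on disjoint sets of indices. Multiply each by the appropriate power of $t$ and apply Lemma 3.3(1) with parameter $m_0L$. This yields $N_I(2m_0)\ge\exp(-C_\beta m_0L^2)$. By (4.1),
$$N_I\ge e^{-\Lambda/2}\qquad\text{for every window }I.$$

*Many large entries at one point.* Put $k=\lceil\Lambda\rceil$, and take equally spaced points $t_1,\dots,t_k$ on the boundary of $I$. Each entry of $K$ is bounded by $e^\Lambda$ on the unit disc with the same centre. Approximating it by its Taylor polynomial of degree $k-1$ and using discrete Fourier inversion gives
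$$\max_I|K_{uu'}|\le k\max_j|K_{uu'}(t_j)|+e^{-2\Lambda}.$$
Since $kn/\Lambda^2\le n/L^6$, some $j$ satisfies $N_{t_j}(n/\Lambda^2)\ge N_I/(2k)$. By Lemma 3.2, at least a fraction $\Lambda^{-6}$ of the entries have modulus at least $2N_I/n\ge e^{-\Lambda}$ at $t_j$.

*Passing to the whole window.* Call an entry *unstable on $I$* if its modulus reaches $e^{-\Lambda}$ there and varies by a factor greater than two. By Lemma 3.3(2), each entry is unstable on at most $C_\beta\Lambda^2$ windows. So, apart from $C_\beta\Lambda^8$ windows, at most a fraction $\Lambda^{-6}/2$ of the entries are unstable.

On each remaining window, a fraction $\Lambda^{-6}/2$ of the entries have modulus at least $N_I/n$ throughout. Deleting $2n/\Lambda^7$ indices cannot remove them all. Finally, Lemma 3.3(2) shows that $h$ has a zero in at most $C_\beta\Lambda^2$ windows. ∎

**Lemma 4.2.** *Let $t$ lie in a good window $I$. There are a number $\tau\ge N_I/n^2$, a set $\mathcal P$ of at least $\Lambda^{-16}|W|^2$ pairs, and a set $W_1\subseteq W$ omitting $o(n)$ vertices, such that for $(u,u')\in\mathcal P$ and $\tilde u,\tilde u'\in W_1$,*
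$$|K_{uu'}(t)|\ge\tau,\qquad |K_{u\tilde u'}(t)|,\ |K_{\tilde uu'}(t)|,\ |K_{\tilde u\tilde u'}(t)|\le\tau/n.$$

*Proof.* Put $m=n/\Lambda^7$, and let $Z$ attain $N_t(m)$. Lemma 3.2 on $W\setminus Z$ gives $\mathcal P\subseteq(W\setminus Z)^2$ with $\tau=N_t(2m)/x^2$. By (4.1), we have $N_t(m)\le L^Cx^2\tau$.

Let $Z^+$ consist of $Z$, its neighbours and $X^*$. A column indexed outside $Z$ solves the eigenvalue equation off $Z^+$, with boundary values at most $N_t(m)$. By Lemma 2.3(2), it is at most $n^{-\omega(1)}N_t(m)$ at distance $L/\sqrt{\ln L}$ or more from $Z^+$. Let $W_1$ be the set of vertices at such a distance. By (d), it omits at most $|Z^+|n^{o(1)}=o(n)$ vertices. ∎

We also need two exceptional sets. Suppose first that $K$ is not degenerate.

- Let $Z_1$ be the union of $X^*$ and sets attaining $N_I(n^{1-3\sigma})$, one for each window.
- Let $Z_2$ be the union of the $\rho$-neighbourhood of $X^*$ in $G_0$ and sets attaining $N_I(n^{1-4\beta})$, one for each window.

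Then $|Z_1|\le n^{1-\sigma}$ and $|Z_2|\le n^{1-3.8\beta}$. By (4.1), on every window $I$,
$$|K_{uu'}|\le L^{C\sigma L}N_I\quad(u,u'\notin Z_1),\qquad |K_{uu'}|\le L^{C\beta L}N_I\quad(u,u'\notin Z_2).\tag{4.2}$$
If $K$ is degenerate, let $Z_2$ be the union of $X^*$ and a set $Z$ witnessing this. All choices are made by a fixed rule.

### 4.3. The test performed by one probe

Consider a probe $v$ outside $\mathcal Y$. Let $u$ and $u'$ be the feet of its sensing legs of lengths $2\ell$ and $\ell$. If all its feet $u_e$ lie in $W$, put
$$s(t)=\sum_e s_e(t)\mathbf e_{u_e},\qquad S(u,u')=s(\vartheta_v)^{\mathsf T}K(\vartheta_v)s(\vartheta_v),$$
where $\mathbf e_z$ denotes a standard basis vector.

Let $\vartheta^0$ solve (2.2) after the initial values $R_{G_0}(t)_{uu}$ and $R_{G_0}(t)_{u'u'}$ on the sensing legs are replaced by zero. It depends only on the ordinary feet. The *window of $v$* is the window $I$ whose centre $t_I$ is nearest to $\vartheta^0$. Put $\alpha=t_I^{-\ell}$, so that $L^{-\ell}\le\alpha\le L^{-\ell/3}$.

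Along a leg, before its foot, we have $\gamma_{e,i}=t^{-1}(1+O(C_\beta/\Delta))$. Thus the values of $s_e$ on the two sensing legs satisfy, on $I$,
$$|p(u;t)|=\alpha^2n^{o(1)},\qquad |q(u';t)|=\alpha\,n^{o(1)}.$$
Changing the initial value on a leg of length $k$ changes $\gamma_{e,1}$ by $O^*(|t|^{-2k})$. Write $\vartheta(u')$ for the solution of (2.2) when only the initial value at $u$ is set to zero. Then
$$\vartheta_v=\vartheta(u')+O^*(\alpha^4),\qquad\vartheta(u')=\vartheta^0+O^*(\alpha^2).\tag{4.3}$$

We say that $v$ *passes* if its feet lie in $W$ and $|S(u,u')|\le\alpha^4N_I$.

**Lemma 4.3.** *Suppose that $G$ is typical, $H$ is cospectral with $G$, and $K$ is not degenerate. Suppose also that no spider outside $\mathcal Y$ has a foot in $Z_2$. Then every probe outside $\mathcal Y$ whose window is good passes.*

*Proof.* The ball of radius $\rho$ around such a probe avoids $X$. Lemma 2.5 provides an eigenvalue $\theta$ and eigenvectors $y,y'$ of $G,H$.

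Let $P$ be the vertex set of the spiders outside $\mathcal Y$, and let $F$ be the $V(G')\times P$ block of $A_G$. Put $\xi=Fy_P$ and $\xi'=Fy'_P$. Since $h(\theta)\ne0$, the restrictions of $y$ and $y'$ to $V(G')$ are $R_{G'}(\theta)\xi$ and $R_{H'}(\theta)\xi'$. The eigenvalue equations on $P$ give
$$\xi'^{\mathsf T}R_{G'}(\theta)\xi={y'_P}^{\mathsf T}(\theta-A_{G[P]})y_P=\xi^{\mathsf T}R_{H'}(\theta)\xi'.$$
Therefore $\xi^{\mathsf T}K(\theta)\xi'=0$.

Both vectors are supported outside $Z_2$ and equal $s(\vartheta_v)+O^*(\varepsilon)$. Also $\theta=\vartheta_v+O^*(\varepsilon)$. By (4.2) and Cauchy's estimate,
$$S(u,u')=O^*(\varepsilon L^{C\beta L}N_I).$$
This is at most $\alpha^4N_I$, because $\beta$ and $\nu$ are small in terms of $\kappa$. ∎

**Lemma 4.4.** *Fix the ordinary feet of a probe outside $Z_1$, and suppose that its window is good. For independent uniform sensing feet, the probe passes with probability at most $1-\Lambda^{-17}$.*

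*Proof.* Write $s=s^0+p\mathbf e_u+q\mathbf e_{u'}$, and suppose that $u,u'\notin Z_1$. We use (4.2), (4.3) and Cauchy's estimate on $I$. First replace $\vartheta_v$ by $\vartheta(u')$ and discard the term containing $p^2$. Then replace $\vartheta(u')$ by $\vartheta^0$ in the terms containing $p$. The result is
$$S(u,u')=f_1(u')+f_2(u)+2p(u;\vartheta^0)q(u';\vartheta^0)K_{uu'}(\vartheta^0)+O^*(\alpha^4L^{C\sigma L}N_I).\tag{4.4}$$
Here $f_1(u')$ is $(s^0+q\mathbf e_{u'})^{\mathsf T}K(s^0+q\mathbf e_{u'})$ evaluated at $\vartheta(u')$, and $f_2(u)$ is $2p\,\mathbf e_u^{\mathsf T}Ks^0$ evaluated at $\vartheta^0$.

Apply Lemma 4.2 at $t=\vartheta^0$, and choose $u,u',\tilde u,\tilde u'$ independently and uniformly. With probability at least $\Lambda^{-16}/4$, all four avoid $Z_1$, the pair $(u,u')$ lies in $\mathcal P$, and $\tilde u,\tilde u'\in W_1$. On this event, consider
$$S(u,u')-S(\tilde u,u')-S(u,\tilde u')+S(\tilde u,\tilde u').$$
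The terms $f_1$ and $f_2$ cancel. The alternating sum of the third terms in (4.4) has modulus at least $\alpha^3N_I/n^3$. The errors are negligible in comparison, since $\alpha L^{C\sigma L}=n^{-\omega(1)}$.

So the probe fails for at least one of the four pairs. Each pair is uniformly distributed, and hence the probability of failure is at least $\Lambda^{-16}/16\ge\Lambda^{-17}$. ∎

### 4.4. The union bound

*Proof of Proposition 1.3.* For each $E$, start with $\mathcal Y$ equal to the set of spiders meeting $E$. While some other spider has a foot in the current set $Z_2$, add the first such spider to $\mathcal Y$ and recompute $Z_2$.

The set $Z_2$ is determined by the feet of the spiders already in $\mathcal Y$. There are at most $Ln^{5\beta/2}$ legs. A union bound over sequences of legs shows that the probability of $G$ being typical and the procedure making $j$ additions is at most
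$$\bigl(CLn^{5\beta/2-3.8\beta}\bigr)^j\le n^{-\beta j}.$$
There are at most $n^{2r}$ choices of $E$. Taking $j=\lceil3r/\beta\rceil$, we may assume that every procedure stops with $|\mathcal Y|\le C_\beta r$. No other spider then has a foot in $Z_2$.

Suppose that the final $K$ is degenerate, with witness $Z$. The Schur complements of $t-A_{G'}$ and $t-A_{H'}$ onto $W\setminus Z$ agree. All remaining spiders attach within this set. Thus $R_G$ and $R_H$ agree outside $X\cup Z$, which has fewer than $n^{1/2}$ vertices, as required.

It remains to exclude the nondegenerate case. Fix $E$, $\mathcal Y$ and the feet of $\mathcal Y$, without conditioning on the outcome of the procedure. Let $M\ge n^{\beta/2}$ be the number of probes. Reveal all remaining feet except the sensing feet of probes.

Each probe outside $\mathcal Y$ has an ordinary foot in $Z_1$ with probability $o(1)$, independently of the others. Except with probability $e^{-M}$, at most $M/10$ probes have such a foot.

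If the revealed feet can be completed to a typical graph, then Lemmas 2.4 and 4.1, together with (4.3), show that at most
$$\Lambda^9n^{-a\sigma/5}M=o(M)$$
probes have a window that is not good. Hence Lemma 4.4 applies to at least $M/2$ probes. Their tests are conditionally independent, and all of them must pass if the hypotheses of Lemma 4.3 hold. Those hypotheses therefore have probability at most
$$e^{-M}+\exp(-\Lambda^{-17}M/2)\le\exp(-n^{\beta/3}).$$
There are only $\exp(C_\beta n^cL)$ choices of $(E,\mathcal Y)$. The union bound completes the proof. ∎

## 5. Switchings give no mate — Proofs of the main results

### 5.1. Periodic subgraphs

Let $F$ be a connected subgraph of $G$ that has minimum degree at least two and is not a cycle. A *thread* of $F$ is a path, possibly closed, whose ends have $F$-degree at least three and whose interior vertices have $F$-degree two.

Call $F$ *periodic* if, on each thread, the interior vertices of $G$-degree at least three occupy positions that are congruent modulo some integer $q\ge2$. The integer may depend on the thread.

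**Lemma 5.1.** *Whp $G$ has no periodic subgraph with at most $n^{2/3}$ edges.*

*Proof.* Work in (M2), and write $D_v$ for the kernel degrees. Since $e^{-(\lambda-\mu)}=\mu/\lambda$, the law of large numbers gives, whp,
$$\sum_vD_v=\Theta(n),\qquad\sum_v2^{D_v}\le Cn,\qquad\frac{\sum_vD_v(D_v-1)}{\sum_vD_v}=\frac{\lambda-\mu}{1-\mu}+o(1).$$

A kernel edge has length divisible by $q$ with probability
$$\pi_q=\frac{\mu^{q-1}}{1+\mu+\dots+\mu^{q-1}}\le\mu^{q-2}\frac{\mu}{1+\mu}.$$
A thread with $k\ge2$ interior kernel vertices therefore satisfies the congruence condition with probability at most $\sum_q\pi_q^{k-1}\le C(\mu/(1+\mu))^k$.

We have $\lambda\mu<1$, because $ze^{-z}$ increases on $(0,1)$ and $\lambda^{-1}e^{-1/\lambda}>\lambda e^{-\lambda}$. Consequently,
$$\frac{\lambda-\mu}{1-\mu}\cdot\frac{\mu}{1+\mu}=\frac{\lambda\mu-\mu^2}{1-\mu^2}<1.$$
Summing over $k$, each thread between two prescribed half-edges contributes at most $C/n$ to the expected number of subgraphs.

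Suppose that $F$ has $b$ vertices of degree at least three and $j$ threads, so $1\le b\le2j/3$. There are at most $(Cn)^b/b!$ choices of these vertices and their half-edges, and at most $(2j)^j$ pairings. The expected number of such subgraphs is at most
$$C^j(j/n)^{j-b}\le\bigl(C(j/n)^{1/3}\bigr)^j.$$
The sum over $b$ and $j\le n^{2/3}$ tends to zero. ∎

### 5.2. Proof of Proposition 1.4

Assume that $G$ has maximum degree at most $L$ and satisfies Lemma 5.1. Let $H$ and $U$ be as in the proposition.

Equality of the resolvents on $U$ shows that $f(A_G)\mathbf e_u\mapsto f(A_H)\mathbf e_u$, for $u\in U$ and polynomials $f$, defines an isometry between two invariant subspaces. Their orthogonal complements have equal spectra. The isometry therefore extends to an orthogonal matrix $Q$ with $QA_G=A_HQ$.

Let $\mathcal M$ be the smallest $A_G$-invariant subgroup of $\mathbb Z^{V(G)}$ containing $\mathbf e_u$ for all $u\in U$. Put $U^*=\{u:\mathbf e_u\in\mathcal M\}$, and let $Z$ be its complement.

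For $u\in U^*$, the vector $Q\mathbf e_u$ is integral of norm one. Some walk joins $u$ to $U$, and walk counts are nonnegative, so $Q\mathbf e_u$ cannot be the negative of a basis vector. After relabelling $H$, we may assume that $Q$ fixes $\mathbf e_u$ for every $u\in U^*$. In particular, $G[U^*]=H[U^*]$.

Let $G_Z$ be the graph formed by the edges of $G$ that meet $Z$, and define $H_Z$ in the same way. For $u\in U^*$, let $b_u$ be the indicator of its neighbours in $Z$. The group $\mathcal M$ contains $b_u$ and all its images under powers of $A_{G[Z]}$. Thus no vertex of $U^*$ has exactly one neighbour in $Z$. It follows that $G_Z$ has minimum degree at least two.

*The graph $G_Z$ is a union of cycles.* Otherwise, consider a thread in a component that is not a cycle. Its interior vertices in $Z$ have $G$-degree two, and its vertices in $U^*$ are never consecutive.

Take three successive interior vertices in $U^*$, with middle vertex $u$. List the vertices between them, moving away from $u$, as $z_1,\dots,z_k$ and $z'_1,\dots,z'_{k'}$. Suppose that $k<k'$. Put $f_0=0$ and $f_j=\mathbf e_{z_j}+\mathbf e_{z'_j}$. Then $f_1=b_u$, and
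$$f_{j+1}=A_{G[Z]}f_j-f_{j-1}\quad(j<k),\qquad \mathbf e_{z'_{k+1}}=A_{G[Z]}f_k-f_{k-1}.$$
This puts $z'_{k+1}$ in $U^*$, a contradiction. So the interior vertices in $U^*$ are equally spaced, with spacing at least two. The component is periodic and has at most $Ln^{1/2}$ edges, contradicting Lemma 5.1.

*Constructing the isomorphism.* Each $u\in U^*$ has equally many neighbours in $Z$ in the two graphs, since $Q$ preserves the norm of $b_u$. The matrix $Q$ conjugates $G_Z$ to $H_Z$. The spectrum determines regularity, so $H_Z$ is also a union of cycles.

For distinct $u,w\in U^*$, the function $b_u^{\mathsf T}R_{G[Z]}(t)b_w$ equals its counterpart for $H$. A path of $k$ vertices in $Z$ joining $u$ to $w$ contributes $1/P_k(t)$, where $P_k$ is the characteristic polynomial of that path. These functions are linearly independent. Hence the paths through $Z$ joining $u$ to $w$ have the same lengths in both graphs.

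If $u$ is the only vertex of $U^*$ on a cycle of $G_Z$, then the same is true in $H_Z$. The two cycles have equal lengths, since they have equal closed walk counts at $u$.

What remains are the cycles contained in $Z$. Their unions in the two graphs are cospectral, and a disjoint union of cycles is determined by its spectrum [4]. Matching all these paths and cycles, while fixing $U^*$, gives an isomorphism from $G$ to $H$. ∎

### 5.3. Proofs of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* Suppose that a graph within $n^c$ changes of $\operatorname{Core}_2(C_{\rm giant})$ is cospectral with it. Add the other components of $G$ to both graphs. Propositions 1.3 and 1.4 show that the resulting graphs are isomorphic. Cancelling the added components proves the theorem. ∎

*Proof of Corollary 1.2.* Let $A$ be the adjacency matrix of the giant's 2-core, of order $N$. Its maximum degree is at most $L$ whp.

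For part 1, cospectral graphs have the same number of edges. Hence equally many edges meet the exceptional vertices in the two graphs. The graphs differ by at most $2Ln^{c/2}\le n^c$ changes, and Theorem 1.1 applies.

For part 2, suppose that $A_H=QAQ^{\mathsf T}$, where $Q$ has index at most $\exp(n^{c/5})$. Choose a maximal set $J$ of columns of $Q$ having no nontrivial integral combination with coefficients in $\{0,\pm1\}$. Distinct subsets of $J$ give distinct cosets of the lattice, so $|J|\le2n^{c/5}$. By maximality,
$$Q=Q_0+Q_JB,$$
where $Q_0$ is integral, $Q_J$ consists of the chosen columns, and $B$ has entries in $\{0,\pm1\}$.

The squared $\ell^1$-norms of the rows of $Q_J$ sum to at most $|J|^2$. So all but $|J|^2L^8$ rows of $Q$ are entrywise within $L^{-4}$ of the corresponding rows of $Q_0$. The matrix $Q_0$ has rank at least $N-|J|$ and therefore has at most $|J|$ zero rows.

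It follows that all but $n^{c/2}$ rows of $Q$ have an entry of modulus at least $1-L^{-4}$. Such a row $i$ is within Euclidean distance $2L^{-2}$ of a vector $\pm\mathbf e_{\pi(i)}$, and $\pi$ is injective by orthogonality. For two such rows,
$$(A_H)_{ij}=\pm A_{\pi(i)\pi(j)}+O(1/L).$$
Both entries belong to $\{0,1\}$, so they are equal. The two graphs share an induced subgraph on all but $n^{c/2}$ vertices, and part 1 applies. ∎
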